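\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{All but Finitely Many Kneser Graphs Are Class 0}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In graph pebbling, a vertex may give up two pebbles in order to send one to a
neighbor. A graph on $n$ vertices is Class 0 if every placement of $n$ pebbles
can reach every vertex. The Kneser graph $K(2t+s,t)$ is known to be Class 0
when $s$ is at least of order $(t/\lg t)^{1/2}$, and in 1999 Hurlbert asked
whether this persists for smaller $s$.

We show that it does. For all large $t$ and every $s\ge1$, the graph
$K(2t+s,t)$ is Class 0 and has the 2-pebbling property. Hence both properties
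hold for all but finitely many connected Kneser graphs, and in particular for
all large odd graphs. We apply Hurlbert's Weight Function Lemma to trees grown
by a branching random walk, which shows that a counterexample has few empty
vertices. A second tool, the Sliding Lemma, solves the configurations with few
empty vertices. The same two steps produce Class 0 graphs of bounded degree
and logarithmic girth.
\end{abstract}

\section{Introduction}\label{Intro}

Graph pebbling models the transport of a resource that is consumed as it
travels. A \emph{configuration} $C$ on a connected graph $G=(V,E)$ puts
$C(v)\ge0$ pebbles on each vertex $v$, and its \emph{size} $|C|$ is their total
number. A \emph{pebbling step} deletes two pebbles from a vertex and adds one
to an adjacent vertex. We say that $C$ \emph{solves} a root $r$ if some
sequence of steps ends with a pebble on $r$, and that $C$ \emph{doubles} $r$ if
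some sequence ends with at least two pebbles there. The \emph{pebbling number}
$\pi(G)$ is the least size at which every configuration solves every root.

Write $n=|V|$. No step is possible when all vertices but the root hold a single
pebble, so $\pi(G)\ge n$. Graphs attaining this bound are \emph{Class 0}. A
graph has the \emph{2-pebbling property} if every configuration with $q$
occupied vertices and size at least $2\pi(G)-q+1$ doubles every root. Chung
\cite{Chung} proved that cubes have both properties. Our goal is the
corresponding statement for Kneser graphs.

\subsection{Recognizing Class 0}\label{Recog}

The standard sufficient conditions compare connectivity with diameter. Clarke,
Hochberg and Hurlbert \cite{CHH} proved that 3-connected graphs of diameter two
are Class 0. Czygrinow, Hurlbert, Kierstead and Trotter \cite{CHKT} proved the
same for $2^{2d+3}$-connected graphs of diameter $d$. Graphs of diameter two
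also have the 2-pebbling property \cite{PSV}.

For $s,t\ge1$, the \emph{Kneser graph} $K(2t+s,t)$ has the $t$-subsets of a
$(2t+s)$-set as vertices, with disjoint sets adjacent. It is connected and edge
transitive, so by a theorem of Watkins \cite{Watkins} its connectivity equals
its degree $\binom{t+s}{t}$. For $s\ge t-1$ its diameter is at most two, and it
has both properties. Hurlbert \cite{Survey} deduced from \cite{CHKT} that it is
Class 0 once $s$ is at least of order $(t/\lg t)^{1/2}$, where $\lg=\log_2$.
He then posed the following question, repeated in \cite{Progress}.

\begin{qst}[Hurlbert]\label{Q}
Is $K(2t+s,t)$ Class 0 when $1\le s\ll(t/\lg t)^{1/2}$?
\end{qst}

Both surveys also ask whether Kneser graphs of diameter at least three have the
2-pebbling property. More recently Adauto et al.\ \cite{Adauto} gave evidence
for the conjecture that every Kneser graph is Class 0, including a proof for
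$K(10,4)$. The sparsest case is the \emph{odd graph} $K(2t+1,t)$. Its diameter
is $t$ and its connectivity is only $t+1$, exponentially less than \cite{CHKT}
requires.

A different approach is Hurlbert's Weight Function Lemma \cite{WFL}, later
extended by Cranston, Postle, Xue and Yerger \cite{CPXY}. Each subtree whose
weights at least double toward the root gives a linear inequality that holds
for unsolvable configurations. If some nonnegative combination of these
inequalities weights all nonroot vertices equally, then $n$ pebbles suffice.
For odd graphs with $t\ge4$ there is no such combination, because the $t+1$
neighbors of the root together carry at least $2^{t-1}$ times the weight of any
vertex at distance $t$.

\subsection{Results}\label{Results}

For a configuration $C$, let $Z$ be its set of empty vertices and put
\[
z=|Z|,\qquad p=\sum_v\lfloor C(v)/2\rfloor,\qquad
e=\sum_{v\notin Z}(C(v)-1).
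\]
We call $p$ the number of \emph{pairs} and $e$ the \emph{excess}. Clearly
\begin{equation}\label{excess}
p\le e\le 2p\qquad\text{and}\qquad e=|C|-n+z .
\end{equation}
Our results are the following.

\begin{enumerate}
\item
Fix $\lambda\ge1$. For large $t$ and every $s\ge1$, each configuration on
$K(2t+s,t)$ with $p\ge2$ and $z\le\lambda p$ doubles every root
(Theorem~\ref{Main}).
\item
Consequently, all but finitely many of the graphs $K(2t+s,t)$ are Class 0 and
have the 2-pebbling property (Corollary~\ref{Class}). This answers
Question~\ref{Q}. For the conjecture about every Kneser graph it leaves
finitely many cases, which we do not decide.
\item
Regular graphs with a sufficiently large spectral ratio are Class 0
(Theorem~\ref{Exp}). Hence there are Class 0 graphs of girth $\Omega(\lg n)$.
This order is optimal and improves the $\Omega(\sqrt{\lg n})$ of Czygrinow and
Hurlbert \cite{CH}.
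\end{enumerate}

The idea that we take from \cite{WFL} is to average many tree inequalities.
We use the average to bound the number of empty vertices, rather than the size,
of an unsolvable configuration. For this purpose the heavy weights near the
root are tolerable, provided that configurations with few empty vertices can be
handled separately. Section~\ref{Slide} handles them in general graphs, and
Section~\ref{Apps} constructs the trees.

\section{The Sliding Lemma}\label{Slide}

Suppose that the first vertex of a path holds a pair and that all its interior
vertices are occupied. One step along each edge then adds a pebble to the last
vertex, however long the path is. We call this a \emph{slide}. Slides along
paths supplied by Menger's theorem were already used in \cite{CHH,CHKT}. We
will use them to load the leaves of a shallow weighted tree.

\subsection{Weight Functions and Free Sets}\label{Free}

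We need the lemma of \cite{WFL} in the following form, which corresponds to
placing the root of \cite{WFL} at a new leaf attached to $r$. In a rooted tree,
$v^+$ denotes the parent of $v$.

\begin{lem}[Weight Function Lemma]\label{wfl}
Let $T$ be a subtree of $G$ rooted at $r$. Let $w\ge0$ be a function on $V(T)$
with $w(v^+)\ge2w(v)$ for all $v\ne r$. If $\sum_{v\in T}w(v)(C(v)-1)>0$, then
$C$ doubles $r$ using only steps along $T$ toward $r$.
\end{lem}

\begin{proof}
Working up from the leaves, let each vertex send as many pebbles as it can to
its parent. Let $g(v)$ be the number on $v$ once its children have moved. A
child $x$ of $v$ sends $\lfloor g(x)/2\rfloor$ pebbles, and
$w(v)\lfloor g(x)/2\rfloor\ge w(x)(g(x)-1)$. By induction, $w(v)(g(v)-1)$ is at
least the sum of $w(x)(C(x)-1)$ over $v$ and its descendants. Hence $g(r)>1$.
\end{proof}

A \emph{separation} $(S,Q,A)$ is a partition of $V$ into three possibly empty
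sets with no edge between $S$ and $A$. Let $B_j(v)$ be the ball of radius $j$
about $v$. For a real number $m\le n/8$, call $G$ \emph{$m$-spread} if
\begin{itemize}
\item[(S1)] every separation with $|Q|\le m$ has $\min\{|S|,|A|\}\le|Q|/2$, and
\item[(S2)] $|B_{j+1}(v)|\ge7|B_j(v)|$ whenever $|B_j(v)|\le m$.
\end{itemize}

Fix a set $U$ of vertices that our slides must avoid. For
$A\subseteq V\setminus U$, let $\partial_UA$ be the set of vertices outside
$U\cup A$ that have a neighbor in $A$. Call $A$ \emph{large} if $|A|\ge n/2$.
A set $X\subseteq V\setminus U$ is \emph{$U$-free} if
\[
|X\setminus A|\le|\partial_UA|\qquad\text{for every large }
A\subseteq V\setminus U .
\]
The empty set is $U$-free, as is every subset of a $U$-free set. This notion,
and the uncrossing argument below, are modeled on the theory of tangles of
Robertson and Seymour \cite{RS}.

\begin{lem}\label{free}
Let $G$ be $m$-spread and let $X$ be $U$-free, with $|U|+|X|\le m$.
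\begin{itemize}
\item[(a)] There is a set $A\subseteq V\setminus(U\cup X)$ with
$|\partial_UA|=|X|$ and $|V\setminus A|\le\frac32(|U|+|X|)$ such that
$X\cup\{v\}$ is $U$-free for every $v\in A$.
\item[(b)] If $Y$ is $U$-free and $|Y|\le|X|$, then $G-U$ contains $|Y|$
vertex-disjoint paths from $X$ to $Y$, some possibly of length zero.
\end{itemize}
\end{lem}

\begin{proof}
(a) The size of a closed neighborhood in $G-U$ is a submodular set function,
and hence so is $f(A)=|\partial_UA|+|X\cap A|$. Freeness says that
$f(A)\ge|X|$ for large $A$. Call $A$ \emph{tight} if it is large and
$f(A)=|X|$; for example, $V\setminus U$ is tight. For tight $A$, property (S1)
with $Q=U\cup\partial_UA$ gives
\[
|V\setminus A|\le\tfrac32(|U|+|X|)\le3n/16 .
\]
Thus the union and the intersection of two tight sets are large, and by
submodularity they are tight. Let $A$ be the intersection of all tight sets.

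If $x\in A\cap X$, then $n\ge8m\ge8$, so $A\setminus\{x\}$ is large. Also
$f(A\setminus\{x\})\le f(A)$, so this smaller set is tight, a contradiction.
Hence $A\cap X=\emptyset$ and $|\partial_UA|=|X|$. Now let $v\in A$. A large
set $A'$ that omits $v$ is not tight, so
$|X\setminus A'|+1\le|\partial_UA'|$. Therefore $X\cup\{v\}$ is $U$-free.

(b) Otherwise Menger's theorem gives a separation $(S,U\cup Q',A)$ with
$|Q'|<|Y|$ and $X\cap A=Y\cap S=\emptyset$. By (S1), one of $A$ and $S$ is
large. Freeness gives $|X|\le|Q'|$ in the first case and $|Y|\le|Q'|$ in the
second. Both are impossible.
\end{proof}

\subsection{Configurations with Few Empty Vertices}\label{Few}

\begin{lem}[Sliding Lemma]\label{slide}
For every $\lambda\ge1$ there is an integer $\kappa$ with the following
property. If $G$ is $\kappa$-connected and $m$-spread, then every configuration
with $p\ge2$, $z\le\lambda p$ and $z\le m/100$ doubles every root.
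\end{lem}

\begin{proof}
By dominated convergence we may choose $0<\varepsilon<1/2$ with
\begin{equation}\label{eps}
\sum_{i\ge0}2^{i+1}\min\{\varepsilon,\,4\cdot3^{-i}\}<\frac1{2\lambda}.
\end{equation}
For $z\ge1$, let $\rho$ be the least integer with $7^\rho>14z$, and put
$y=2^{\rho+1}$. Since $\log_72<0.36$, we have $y2^\rho=O(z^{0.72})$. Choose
$z_0\ge1$ so that
\begin{equation}\label{ysmall}
y\le\varepsilon z/2\quad\text{and}\quad y2^\rho\le z/(2\lambda)
\qquad\text{whenever }z\ge z_0 .
\end{equation}
Finally choose $\kappa\ge z_0+2$ with $(1+\ln\kappa)/\kappa\le\varepsilon/4$.

Let $r$ be the root, and assume $C(r)\le1$. If $z<z_0$, then
$G-(Z\setminus\{r\})$ is 2-connected. Select two pairs of pebbles. Their
vertices are joined to $r$ in this graph by two distinct paths that share only
$r$ and, if the pairs lie together, their first vertex. Two slides double $r$.

So assume $z\ge z_0$. By (S2), every ball of radius $\rho$ has more than $14z$
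vertices. We first show that $y$ well-placed pairs are enough.

\medskip\noindent
\emph{Claim. Let $|U|\le2z$. If a configuration occupies every vertex outside
$U$ and has a pair on each vertex of a $U$-free set $X$ of size $y$, then it
doubles $r$.}
\medskip

Let $j$ be least with $|B_j(r)|>14z$, so that $1\le j\le\rho$, and put
$b=|B_{j-1}(r)|$. By (S2) there is a set $F$ of exactly
$\max\{6b,12z\}\le84z$ vertices at distance $j$ from $r$. Let $Y_0$ be a
maximal $U$-free subset of $F$. Lemma~\ref{free}(a) applies to $Y_0$ because
$86z\le m$, and by maximality the set that it provides misses $F$. Hence
$|F|\le\frac32(2z+|Y_0|)$, which gives $|Y_0|\ge|F|/2\ge3b$.

Take a breadth-first search tree on $B_{j-1}(r)\cup Y_0$ rooted at $r$, with
weight $2^{j-i}$ at depth $i$. By (S2), the total weight of $B_{j-1}(r)$ is at
most
\[
2b\sum_{k\ge0}(2/7)^k=14b/5<|Y_0| .
\]
By Lemma~\ref{wfl}, the configuration consisting of one pair on each vertex of
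$Y_0$ doubles $r$ along this tree. Two pebbles arriving at $r$ descend from
$2^{j+1}\le y$ of the original pebbles. So there is a set $Y\subseteq Y_0$ with
$|Y|\le y$ such that one pair on each vertex of $Y$ suffices.
Lemma~\ref{free}(b) gives $|Y|$ disjoint paths from $X$ to $Y$ in $G-U$. After
a slide along each path of positive length, every vertex of $Y$ holds a pair.
This proves the claim.

\medskip\noindent
\emph{Gathering the pairs.}
Let $V_2=\{v:C(v)\ge2\}$. If $V_2$ contains a $Z$-free set of size $y$, the
claim finishes the proof. Otherwise apply Lemma~\ref{free}(a) to a maximal
$Z$-free subset of $V_2$. We obtain a set $A$, disjoint from $Z\cup V_2$, with
$|\partial_ZA|<y$. Its complement $U=V\setminus A$ has
$|U|\le\frac32(z+y)\le2z$.

Every vertex of $V_2\setminus\partial_ZA$ has all its neighbors in $U$, and it
has at least $\kappa$ of them. We use the usual random construction of a
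dominating set \cite{AS}. Select each vertex of $U$ independently with
probability $(\ln\kappa)/\kappa$, and then add the vertices of $V_2$ that have
no selected neighbor. The expected size of the result is at most
\[
y+2z(1+\ln\kappa)/\kappa\le\varepsilon z .
\]
Fix an outcome $D\subseteq U$ with $|D|\le\varepsilon z$. Let each
$v\in V_2\setminus D$ send $\lfloor C(v)/2\rfloor$ pebbles to a neighbor in
$D$. Now $D$ holds at least $p\ge z/\lambda$ pebbles, and every vertex outside
$U$ is still occupied.

\medskip\noindent
\emph{Freeing the pairs.}
Starting with $X=\emptyset$, we build a $U$-free set $X$ with a pair on each of
its vertices. Each new vertex will cost at most $2^\rho$ pebbles, all taken
from $D$. Suppose that $|X|<y$. By \eqref{ysmall}, at least $z/(2\lambda)$
pebbles remain on $D$. Let $A'$ be the set given by Lemma~\ref{free}(a) for
$U$ and $X$, and put
\[
W_i=\{v:\dist(v,A')>i\}.
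\]
Then $D\subseteq W_0$ and $|W_0|\le\frac32(2z+y)\le4z$. In particular, every
vertex is within distance $\rho$ of $A'$. Applying (S1) to the separation
$(W_{i+1},\,W_i\setminus W_{i+1},\,V\setminus W_i)$ gives
$|W_{i+1}|\le|W_i|/3$. By \eqref{eps},
\[
\sum_{v\in D}2^{\dist(v,A')}
\le\sum_{i\ge0}2^{i+1}\min\{\varepsilon z,\,4z\cdot3^{-i}\}
<\frac z{2\lambda}.
\]
Hence some $v\in D$ holds at least $2^{\dist(v,A')}$ pebbles. Spend exactly
that many to send one pebble along a shortest path to a vertex $x\in A'$,
leaving the counts on the interior of the path unchanged. Now $x$ holds a pair
and $X\cup\{x\}$ is $U$-free. We repeat until $|X|=y$ and apply the claim.
\end{proof}

\section{Applications}\label{Apps}

\subsection{Kneser Graphs}\label{Kneser}

Let $G=K(2t+s,t)$. We assume throughout that $t$ is large, and all asymptotic
estimates are uniform in $s$ over the range being considered. Let $H$ be the
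binary entropy function. We use the standard bounds
$2^{aH(b/a)}/(a+1)\le\binom ab\le2^{aH(b/a)}$, the fact that $H(x)/x$ is
decreasing, and the values
\begin{equation}\label{num}
\begin{aligned}
H(0.76)/0.76&=1.046\ldots,\qquad& 2H(0.12)&=1.058\ldots,\\
1.33\,H(0.33/1.33)&=1.075\ldots,& 2H(1/8)&=1.087\ldots.
\end{aligned}
\end{equation}

Let the root $r$ be the $t$-set $R$, and let $R'$ be its complement. The group
$\Gamma=\Sym(R)\times\Sym(R')$ acts on $G$ and fixes $r$. Its orbits are the
\emph{layers} $L_0,\ldots,L_t$, where
\[
L_{2i}=\{v:|v\cap R|=t-i\},\qquad L_{2i+1}=\{v:|v\cap R|=i\}.
\]
Their sizes $n_\ell=|L_\ell|$ are
\begin{equation}\label{sizes}
n_{2i}=\binom ti\binom{t+s}i,\qquad n_{2i+1}=\binom ti\binom{t+s}{i+s}.
\end{equation}
Two sets from consecutive layers together require at most $t$ elements of $R$
and at most $t+1$ elements of $R'$, so they can be chosen disjoint. By
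symmetry, every vertex therefore has a neighbor in each layer next to its own.
In particular $G$ has diameter at most $t$. When $s=1$, adjacent vertices cover
$t-1$ or $t$ elements of $R$, so $L_\ell$ is exactly the set of vertices at
distance $\ell$ from $r$.

Define
\[
u=\begin{cases}\lfloor0.33t\rfloor&\text{if }s\le\sqrt t,\\
t-\lceil3\sqrt t\,\rceil&\text{if }s>\sqrt t,\end{cases}
\qquad M=\binom{t+s+u}{t+s},\qquad m=\frac{M}{8(t+1)} .
\]
Since $u\le t$, we have $M\le n$ and $m\le n/8$. By \eqref{num},
\begin{equation}\label{msize}
2^{1.07t}\le m\le2^{1.08t}\qquad\text{if }s\le\sqrt t .
\end{equation}

\begin{lem}\label{spread}
For large $t$ and all $s\ge1$, the graph $G$ is $m$-spread.
\end{lem}

\begin{proof}
We use Lov\'asz's form of the Kruskal--Katona theorem
\cite[Problem 13.31]{Lovasz}: if a family of $k$-sets has size $\binom xk$ with
$x\ge k$ real, then for $j\le k$ its members contain at least $\binom xj$
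different $j$-sets.

Let $N(S)$ be the set of vertices with a neighbor in $S$. These are the $t$-sets
contained in the complements of the members of $S$. If
$|S|=\binom x{t+s}\le M$, then $x\le t+s+u$, and so
\[
\frac{|N(S)|}{|S|}\ge\prod_{i=1}^s\frac{t+i}{x-t-s+i}
\ge\prod_{i=1}^s\frac{t+i}{u+i}.
\]
For $s\le\sqrt t$ each factor is at least $3$. For $s>\sqrt t$ the product is
at least $(1+3/\sqrt t)^{\lfloor\sqrt t\rfloor}\ge7$. Thus every $S$ with
$|S|\le M$ satisfies
\begin{equation}\label{KK}
|N(S)|\ge3|S|,\qquad\text{and}\qquad|N(S)|\ge7|S|\ \text{ if }s\ge2 .
\end{equation}

For (S1), take a separation with $|Q|\le m$ and $|S|\le|A|$, so that
$|A|\ge n/3$. We first bound $|S|$ by a standard averaging argument
(cf.\ \cite{BS}). Choose two vertices independently and uniformly, and then a
uniformly random shortest path between them. By vertex transitivity, each
vertex lies on the path with probability at most $(t+1)/n$. Every path from $S$
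to $A$ meets $Q$, so $|S||A|/n^2\le(t+1)|Q|/n$. Hence $|S|\le3(t+1)m\le M$, and
\eqref{KK} gives $|S|+|Q|\ge|N(S)|\ge3|S|$, as required.

For $s\ge2$, property (S2) follows from \eqref{KK}. For $s=1$ it is enough to
consider balls about $r$. By \eqref{sizes}, with $i=\lfloor\ell/2\rfloor$ we
have $n_{\ell+1}/n_\ell\ge(t-i)/(i+1)$, which is at least $7$ for
$i\le t/8-1$. So $|B_{j+1}(r)|\ge7|B_j(r)|$ if
$\lfloor j/2\rfloor\le t/8-1$. For all other $j$,
\[
|B_j(r)|\ge\binom t{\lfloor t/8\rfloor}^2>m
\]
by \eqref{num} and \eqref{msize}.
\end{proof}

It remains to show that a counterexample has at most $m/100$ empty vertices.
For $s\le\sqrt t$ we will grow a random tree that reaches each vertex of a
given layer with constant probability, yet is sparse in the earlier layers.
The following numbers determine how sparse it can be.

For $0\le\ell<j\le t$, fix $v\in L_j$ and let $\omega_{j,\ell}$ be the size of
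the smallest orbit of the stabilizer $\Gamma_v$ on $L_\ell$. This does not
depend on $v$. Put
\[
h_\ell=\sum_{j=\ell+1}^t\frac{(j-\ell)^2\,2^{j-\ell}}{\omega_{j,\ell}}
\qquad\text{and}\qquad i_0=\lceil0.12t\rceil .
\]

\begin{lem}\label{hbound}
Let $s\le\sqrt t$. Then $h_\ell=O(1/t)$ uniformly for $\ell\ge2i_0$, and
$\sum_{\ell<2i_0}n_\ell h_\ell\le2^{1.06t}$ for large $t$.
\end{lem}

\begin{proof}
Write $a=\lfloor j/2\rfloor$, $i=\lfloor\ell/2\rfloor$ and $b=a-i$. Then
$a\le t/2$ and $j-\ell\le2b+1$. Encode a vertex $x\in L_\ell$ by
\[
(I_x,J_x)=\begin{cases}(R\setminus x,\ R'\cap x)&\text{if $\ell$ is even},\\
(R\cap x,\ R'\setminus x)&\text{if $\ell$ is odd}.\end{cases}
\]
Thus $|I_x|=i$ and $|J_x|\in\{i,i+s\}$. A vertex $v\in L_j$ splits each of $R$
and $R'$ into two blocks of size at least $a$, and $\Gamma_v$ is the product of
the symmetric groups on these four blocks. The orbit size of $x$ is therefore
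the product of the orbit sizes of $I_x$ and $J_x$.

An $i$-subset of $R$ or of $R'$ with $c$ elements in the first block has orbit
size at least $\binom ac\binom a{i-c}\ge\binom ai$. An $(i+s)$-set has at most
$(2t)^s=2^{o(t)}$ subsets of size $i$, so its orbit is smaller than that of one
of these subsets by at most this factor. Hence
\begin{equation}\label{omega}
\omega_{j,\ell}\ge\binom ai\qquad\text{and}\qquad
\omega_{j,\ell}\ge2^{-o(t)}\binom ai^2 .
\end{equation}
If $b=0$, then $j=2a+1$ and $\ell=2a$. In this case both blocks of $R'$ are
larger than the $a$-set $J_x$, and so $\omega_{j,\ell}\ge a$.

Suppose that $i\ge i_0$. Then $b/a\le0.76$, so \eqref{num} gives
\begin{equation}\label{ent}
\binom ai=\binom ab\ge\frac{2^{1.04b}}{t+1}.
\end{equation}
Each value of $b$ accounts for at most two terms of $h_\ell$. We treat three
ranges.
\begin{itemize}
\item If $b=0$, the term is at most $2/a=O(1/t)$.
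\item If $1\le b\le t/100$, then $\binom ab\ge(a/b)^b\ge12^{b-1}a/b$. By the
first bound in \eqref{omega}, these terms total
$O\big(t^{-1}\sum_bb^3(4/12)^b\big)=O(1/t)$.
\item If $b>t/100$, then the second bound in \eqref{omega} and \eqref{ent} show
that the term is at most $2^{-0.08b+o(t)}$, which is exponentially small in $t$.
\end{itemize}
This proves the first assertion.

Now suppose that $i<i_0$. By \eqref{sizes}, $n_\ell\le(2t)^s\binom ti^2$. So by
\eqref{omega}, each term of $n_\ell h_\ell$ is at most
$2^{o(t)}\varphi(a,i)^2$, where
\[
\varphi(a,i)=2^{a-i}\binom ti\Big/\binom ai .
\]
For $i<a$ we have $\varphi(a,i+1)/\varphi(a,i)=(t-i)/(2a-2i)\ge1$. If
$a\le i_0$, it follows that $\varphi(a,i)\le\varphi(a,a)\le\binom t{i_0}$. If
$a>i_0$, then \eqref{ent} gives
$\varphi(a,i)\le\varphi(a,i_0)\le(t+1)\binom t{i_0}$. There are at most $t^2$
terms in all, each at most $2^{2H(0.12)t+o(t)}$, so \eqref{num} finishes the
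proof.
\end{proof}

\begin{lem}\label{branch}
Every configuration on $G$ that does not double $r$ satisfies
\[
e\le4\sum_{\ell=0}^{t-1}h_\ell\,|Z\cap L_\ell| .
\]
\end{lem}

\begin{proof}
Fix $1\le j\le t$. Put $q_0=q_j=1$, and $q_\ell=(j-\ell)^2/\omega_{j,\ell}$ for
$0<\ell<j$. Start with one particle at $r$. For $\ell<j$, each particle in
$L_\ell$ has a Poisson number of children with mean
$q_{\ell+1}n_{\ell+1}/(q_\ell n_\ell)$. Each child is placed at a uniformly
random neighbor in $L_{\ell+1}$ of its parent's position. All these choices are
independent. The expected number of particles in $L_\ell$ is $q_\ell n_\ell$,
so by symmetry the expected number at each vertex of $L_\ell$ is $q_\ell$.

Fix $v\in L_j$ and let $\xi$ be the number of particles at $v$, so that
$\mathbb E\xi=1$. For $x\in L_\ell$, let $P(x,v)$ be the probability that a
walk from $x$, always moving to a uniformly random neighbor in the next layer,
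reaches $v$. By symmetry $\sum_{x\in L_\ell}P(x,v)=n_\ell/n_j$. Moreover
$P(\cdot,v)$ is constant on the orbits of $\Gamma_v$, so each of its values on
$L_\ell$ is at most $n_\ell/(n_j\omega_{j,\ell})$. Hence
\[
\sum_{x\in L_\ell}P(x,v)^2\le\frac{(n_\ell/n_j)^2}{\omega_{j,\ell}} .
\]
We count ordered pairs of distinct particles at $v$ according to their last
common ancestor. The second factorial moment of a Poisson variable is the
square of its mean, and therefore
\[
\mathbb E\,\xi(\xi-1)
=\sum_{\ell<j}\sum_{x\in L_\ell}q_\ell
 \Big(\frac{n_j}{q_\ell n_\ell}P(x,v)\Big)^2
\le\sum_{\ell<j}\frac1{q_\ell\,\omega_{j,\ell}}
\le1+\sum_{k\ge1}\frac1{k^2}<3 .
\]
By the Cauchy--Schwarz inequality,
$\Pr(\xi>0)\ge(\mathbb E\xi)^2/\mathbb E\xi^2\ge1/4$.

Call a vertex \emph{visited} if it receives a particle. Form a tree $T$ from
the visited vertices of $L_0,\ldots,L_{j-1}$ and the visited vertices of
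$L_j\setminus Z$, by joining each one other than $r$ to one visited neighbor in
the preceding layer. Give weight $2^{j-\ell}$ to its vertices in $L_\ell$. By
Lemma~\ref{wfl}, $\sum_{v\in T}w(v)(C(v)-1)\le0$. Occupied vertices contribute
nonnegative terms, so
\[
\sum_{v\in T\cap L_j}(C(v)-1)\le
\sum_{\ell<j}2^{j-\ell}\,|T\cap Z\cap L_\ell| .
\]
A vertex of $L_\ell$ is visited with probability at most $q_\ell$, and
$q_0\le j^2/\omega_{j,0}$. Taking expectations yields
\[
\frac14\sum_{v\in L_j\setminus Z}(C(v)-1)\le
\sum_{\ell<j}\frac{(j-\ell)^2\,2^{j-\ell}}{\omega_{j,\ell}}\,|Z\cap L_\ell| .
\]
Now sum over $j$. The root contributes nothing to $e$, since $C(r)\le1$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{Main}
For every $\lambda\ge1$ there is a $t_0$ such that the following holds for all
$t\ge t_0$ and $s\ge1$. Every configuration on $K(2t+s,t)$ with $p\ge2$ and
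$z\le\lambda p$ doubles every root.
\end{thm}

\begin{proof}
Suppose that such a configuration does not double $r$. The graph is
$(t+1)$-connected, and it is $m$-spread by Lemma~\ref{spread}. So the Sliding
Lemma gives a contradiction once we show that $z\le m/100$.

If $s\le\sqrt t$, then Lemmas~\ref{hbound} and~\ref{branch} give
\[
z/\lambda\le p\le e\le O(z/t)+4\cdot2^{1.06t}.
\]
For large $t$ we obtain $z\le5\lambda2^{1.06t}\le m/100$, by \eqref{msize}.

Now let $s>\sqrt t$. Two vertices that share at least $t-s$ elements have a
common neighbor, so the diameter $d$ is at most
$2\lceil t/s\rceil\le2\sqrt t+2$. The neighbors of any vertex hold fewer than
$2^{d+1}$ pairs in total, since otherwise that vertex could collect $2^{d+1}$
pebbles and double $r$. Summing over all vertices gives $\Delta p\le2^{d+1}n$,
where $\Delta=\binom{t+s}t$ is the degree. Since $u\ge t/2$,
\[
\frac nM=\prod_{i=0}^{t-u-1}\frac{2t+s-i}{t-i}
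\le\Big(4+\frac{2s}t\Big)^{\lceil3\sqrt t\,\rceil}.
\]
Combining these estimates,
\[
\frac zm\le\frac{8\lambda(t+1)2^{d+1}}{\Delta}\cdot\frac nM
\le\frac{\lambda\,(4+2s/t)^{O(\sqrt t)}}{\Delta}.
\]
If $s\le t$, the numerator is $\lambda2^{O(\sqrt t)}$, whereas
$\Delta\ge(\sqrt t)^{\lfloor\sqrt t\rfloor}$. If $s>t$, the numerator is
$\lambda(1+s/t)^{O(\sqrt t)}$, whereas $\Delta\ge(1+s/t)^t$. In both cases
$z/m$ tends to $0$, uniformly in $s$.
\end{proof}

\begin{cor}\label{Class}
All but finitely many of the graphs $K(2t+s,t)$ with $s,t\ge1$ satisfy
\[
\pi(K(2t+s,t))=\binom{2t+s}t
\]
and have the 2-pebbling property.
\end{cor}

\begin{proof}
Take $t_0$ from Theorem~\ref{Main} with $\lambda=2$, and let $t\ge t_0$.

Suppose that $|C|=n$ and that the root $r$ is empty. By \eqref{excess},
$1\le z=e\le2p$. If $p\ge2$, the theorem applies. If $p=1$, then $z\le2$, so
$G-(Z\setminus\{r\})$ is connected and one slide solves $r$. Hence
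$\pi(G)=n$.

Next suppose that $|C|\ge2n-(n-z)+1$. Then $e\ge2z+1$, so $p\ge z+1$. If
$p\ge2$, the theorem applies. Otherwise every vertex is occupied and one vertex
holds a pair, so at most one slide is needed to double $r$.

For $s\ge t-1$ both properties are known. The graph is either complete, where
they are immediate, or 3-connected of diameter two \cite{CHH,PSV}. Only
finitely many pairs $(s,t)$ have $t<t_0$ and $s<t-1$.
\end{proof}

\subsection{Graphs of Large Girth}\label{Girth}

When sets of linear size also expand, breadth-first search trees can replace
the branching walk.

\begin{thm}\label{Exp}
There is an integer $K$ such that every $\Delta$-regular graph, $\Delta\ge1$,
whose adjacency eigenvalues apart from one copy of $\Delta$ have absolute value
at most $\Delta/(4K)$ is Class 0.
\end{thm}

\begin{proof}
Let $K$ be large. The least eigenvalue is at most $-1$, so $n>\Delta\ge4K$. For
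a separation $(S,Q,A)$, the expander mixing lemma \cite{KS} gives
$|S||A|\le(4K)^{-2}(n-|S|)(n-|A|)$. If $|Q|\le n/4$ and $|S|\le|A|$, then
$|A|\ge3n/8$, so $|S|\le(|S|+|Q|)/(6K^2)$. Thus
\begin{equation}\label{mix}
\min\{|S|,|A|\}\le|Q|/K\qquad\text{whenever }|Q|\le n/4 .
\end{equation}
It follows that $G$ is $K$-connected. It is also $(n/30)$-spread, where (S2)
comes from taking $S$ to be a ball and $Q$ the next sphere.

Suppose that a configuration of size $n$ does not solve $r$. As in
Corollary~\ref{Class}, we have $p\ge2$ and $z\le2p$. Let $L_\ell$ now be the
set of vertices at distance $\ell$ from $r$, and let $h$ be least with
$|B_h(r)|\ge n/2$. On each side of $h$, at most one $L_\ell$ has more than
$n/4$ vertices. Applying \eqref{mix} with $Q$ equal to each of the others in
turn gives $|L_\ell|\le nK^{2-|\ell-h|}$.

The random construction used in Lemma~\ref{slide} gives a dominating set $D$
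with $|D|\le n(1+\ln K)/K\le nK^{-1/2}$, and we gather at least $p$ pebbles on
$D$. With $\theta=K^{-1/12}\le1/4$ we have
\[
\min\{|D|,|L_\ell|\}\le n\theta^{2+2|\ell-h|}.
\]
Let $T_j$ be the union of the paths from $D\cap L_j$ to $r$ in a fixed
breadth-first search tree, with weight $2^{j-\ell}$ on $L_\ell$. The number of
its vertices in $L_\ell$ is at most
\[
\min\{|D|,|L_j|,|L_\ell|\}\le n\theta^{2+|j-h|+|\ell-h|}.
\]
By Lemma~\ref{wfl}, the number of pebbles on $D\cap L_j$ is at most the total
weight of $T_j$. Since $j-\ell\le|j-h|+|\ell-h|$, summing over $j$ gives
\[
p\le n\theta^2\Big(\sum_{i\in\mathbb Z}(2\theta)^{|i|}\Big)^2\le9\theta^2n .
\]
For large $K$ this yields $z\le n/3000$, contradicting the Sliding Lemma.
\end{proof}

Lubotzky, Phillips and Sarnak \cite{LPS} constructed, for each prime
$\Delta-1\equiv1\pmod4$, infinitely many $\Delta$-regular graphs of girth at
least $\frac23\log_{\Delta-1}n$ whose eigenvalues other than the largest have
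absolute value at most $2\sqrt{\Delta-1}$. Fixing one sufficiently large such
$\Delta$ gives the following.

\begin{cor}\label{girth}
There is an infinite family of Class 0 graphs of bounded degree and girth
$\Omega(\lg n)$.
\end{cor}

This order cannot be improved. A graph of diameter $d$ has $\pi(G)\ge2^d$, so a
Class 0 graph containing a cycle has girth at most $2\lg n+1$.

\section{Remarks}\label{Remarks}

For odd graphs the two parts of the proof overlap only narrowly. The weight
functions force $z=O(2^{1.06t})$, and we verified the hypotheses of the Sliding
Lemma for $z$ up to about $2^{1.07t}$. The constant $t_0$ can be computed from
the proof, but it is very large. In particular, the argument says nothing about
$K(7,3)$, and the finitely many remaining Kneser graphs will need sharper
estimates or other methods.

Theorem~\ref{Main} allows any fixed ratio $z/p$, while Class 0 requires only
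the ratio $2$. The ratio cannot be much larger than $t$ in the odd graph. Empty
a vertex and its $t+1$ neighbors, put one pebble on every other vertex, and add
a second pebble to two of them. Then $p=2$ and $z=t+2$. No step increases $p$
until two pebbles meet on one of the $t+1$ neighbors, and a step onto an empty
vertex decreases it, so at most one pebble reaches the central vertex. In the
other direction, Lemmas~\ref{hbound} and~\ref{branch} already tolerate a ratio
proportional to $t$. This suggests the following.

\begin{qst}
Is there a constant $c>0$ such that, for all $t$, every configuration on
$K(2t+1,t)$ with $p\ge2$ and $z\le ctp$ doubles every root?
\end{qst}

\end{document}
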